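\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathcal{P}}

\title{A Sharp Robust Version of Heged\H{u}s's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a power of a prime $p$. Heged\H{u}s's lemma says that, in characteristic $p$, a polynomial of degree $d<q$ that vanishes on the points of $\{0,1\}^n$ of weight $k\in[q,n-q]$ also vanishes on those of weight $k+q$. Srinivasan proved a robust version for degree a small fraction of $q$ and a restricted range of errors. Byramji, Dahiya and Lovett recently proved an additive version over $\F_2$.

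We prove an exact version. If $a<b$ are congruent modulo $q$ and $n\ge a+b+d$, then the polynomial has at least as many non-zeros of weight $b$ as of weight $a$, provided that $(p-1)d<q$ or $n\ge 2(a+pd)$. The proviso always holds in characteristic $2$. We show that it cannot be removed in general, and that each of its alternatives is optimal up to a factor $O(\log p)$. The theorem has the following consequences.
\begin{itemize}
\item In characteristic $2$, for $d\le k\le (n+d-q)/2$, the density of non-zeros grows from weight $k$ to weight $k+q$ by a factor of at most $\binom{k+q}{d}/\binom{k}{d}$. A monomial attains this bound.
\item In every fixed characteristic, we find up to a constant factor the degree needed to make the densities on two nearby slices differ by any prescribed ratio.
\item We get an exact inequality for the coin problem that does not depend on the characteristic.
\end{itemize}
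\end{abstract}

\section{Introduction}

Many applications of the polynomial method come down to showing that a low-degree polynomial cannot tell two sets of Boolean inputs apart. A basic case is that of two \emph{slices} of the cube, where the slice $\{0,1\}^n_k$ consists of the points of Hamming weight $k$. For $P\in\F[x_1,\ldots,x_n]$, write
\[
N_k(P)=|\{x\in\{0,1\}^n_k : P(x)\ne0\}|,\qquad \psi_k(P)=N_k(P)\Big/\binom nk .
\]
In characteristic $0$, a linear polynomial separates any two slices. In characteristic $p>0$, Lucas's theorem gives a separating polynomial whose degree is the largest power of $p$ dividing the difference of the weights. Heged\H{u}s~\cite{Heg} proved a matching lower bound, which we quote in the form of~\cite[Lemma 1.1]{Sri}. \emph{Throughout the paper, $\F$ is a field of characteristic $p>0$ and $q$ is a power of $p$.}

\begin{lemma}[Heged\H{u}s's lemma]\label{lem:heg}
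Let $q\le k\le n-q$. If $\psi_k(P)=0$ and $\psi_{k+q}(P)>0$, then $\deg(P)\ge q$.
\end{lemma}

This lemma underlies lower bounds for balancing set systems, multilinear circuits and depth-$2$ threshold circuits~\cite{Heg,AKV,HRRY}. Two robust versions of it are the starting point of this paper. The first is the main result of Srinivasan~\cite{Sri}.

\begin{lemma}[{\cite[Lemma 3.1]{Sri}}]\label{lem:sri}
Let $M=\min\{k,n-k\}>100q$, $\lambda=q^2/M$ and $K\in\{k-q,k+q\}$. If
\[
\psi_k(P)\le\min\{e^{-100\lambda},1/1000\}\quad\text{and}\quad \psi_K(P)\ge e^{-\lambda/100},
\]
then $\deg(P)=\Omega(q)$.
\end{lemma}

Lemma~\ref{lem:sri} loses a constant factor in the degree. It also gives no information if $\psi_k(P)$ is too large or $\psi_K(P)$ is too small, whatever their ratio may be.

The second version is due to Byramji, Dahiya and Lovett~\cite[Theorem 11]{BDL}, who used it to settle a conjecture of Viola~\cite{Vio} on correlation with Majority. For $\F=\F_2$, $n=2k+q$ and $\deg(P)\le d\le\min\{k,q-1\}$, they show that
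\begin{equation}\label{eq:bdl}
|\psi_{k+q}(P)-\psi_k(P)|\le 1-\binom n{k-d}\Big/\binom nk .
\end{equation}
They also note that the gap may be any multiple of $q$. This bound reaches degree $q-1$. However, it is additive, so it does not constrain polynomials with few non-zeros, and it is stated only over $\F_2$ and for slices placed symmetrically about $n/2$.

\paragraph{Main Result.} We show that both results are consequences of a comparison between the \emph{numbers} of non-zeros on two slices. This comparison has no error parameters.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $0\le a<b$ with $q\mid b-a$. Let $P\in\F[x_1,\ldots,x_n]$ have degree at most $d<q$, and assume that $n\ge a+b+d$.
\begin{enumerate}
\item If $(p-1)d<q$ or $n\ge2(a+pd)$, then $N_a(P)\le N_b(P)$.
\item In all cases, $N_a(P)\le\gamma\cdot N_b(P)$, where $\gamma=\min\{p-1,\ q/(q-d)\}$.
\end{enumerate}
\end{theorem}

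Next we state the result in terms of densities. Given $k<K\le n$ and an integer $D\in[0,k]$, put
\begin{equation}\label{eq:lambda}
\begin{gathered}
\Delta=K-k,\qquad M=\min\{k,n-k\},\qquad m_D=\min\{k-D,\ n-K\},\\
\Lambda_D=\prod_{i=1}^D\Big(1+\frac{\Delta}{m_D+i}\Big)\le\exp\Big(\frac{D\Delta}{m_D+1}\Big).
\end{gathered}
\end{equation}
The case $K<k$ reduces to this one on replacing every $x_i$ by $1-x_i$.

\begin{theorem}[Density form]\label{thm:density}
Let $P\in\F[x_1,\ldots,x_n]$ have degree at most $d<q$, and let $d\le k<K\le n$ with $q\mid\Delta$.
\begin{enumerate}
\item If $(p-1)d<q$ or $\Delta\ge(2p-1)d$, then $\psi_K(P)\le\Lambda_d\cdot\psi_k(P)$. For $k+K\le n+d$ this reads
\[
\psi_K(P)\le\frac{\binom Kd}{\binom kd}\cdot\psi_k(P),
\]
and equality holds for $P=x_1\cdots x_d$.
\item In all cases, $\psi_K(P)\le\gamma\Lambda_d\cdot\psi_k(P)$, with $\gamma$ as in Theorem~\ref{thm:main}.
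\item If $\Delta\le M/2$, then $\psi_K(P)\le e^{5pd\Delta/M}\cdot\psi_k(P)$.
\end{enumerate}
\end{theorem}

For $p=2$, the first item of each theorem holds unconditionally. It is natural to conjecture that the same is true for every $p$. We disprove this.

\begin{theorem}[The extra hypothesis is needed]\label{thm:counter}
There is an absolute constant $c>0$ with the following property. Let $p$ be odd, let $1\le d<q$, and let $\Delta$ be an odd multiple of $q$ with $\Delta\le cpd/\ln p$. Put
\[
D=\Big\lfloor \frac{cpd^2}{\Delta\ln p}\Big\rfloor\ge d.
\]
Then for some $a\ge0$ and $b=a+\Delta$, there is a polynomial $Q$ over $\F_p$ in $a+b+D$ variables, of degree at most $d$, such that $N_a(Q)>N_b(Q)$.
\end{theorem}

Taking $\Delta=q$ gives counterexamples as soon as $pd\ge (q\ln p)/c$. Taking $\Delta$ as large as allowed gives counterexamples with $n-2a=\Omega(pd/\log p)$. So both alternatives in Theorem~\ref{thm:main}(1) are optimal up to a factor $O(\log p)$.

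\begin{remark}
\begin{enumerate}
\item Theorem~\ref{thm:density}(2) contains Lemma~\ref{lem:heg} with no loss in the degree. Under the hypotheses of Lemma~\ref{lem:sri}, it gives $\deg(P)>0.998q$ for every $p$, and the optimal bound $\deg(P)\ge q$ whenever $p\le870e^{0.97\lambda}$ (Corollary~\ref{cor:sri}).
\item In the setting of (\ref{eq:bdl}), with $K=k+q$, Theorem~\ref{thm:density}(1) gives
\[
|\psi_K(P)-\psi_k(P)|\le\Big(1-\tbinom kd\big/\tbinom Kd\Big)\cdot\max\{\psi_k(P),\psi_K(P)\}.
\]
This implies (\ref{eq:bdl}), because $\binom n{k-d}/\binom nk=\binom kd/\binom{K+d}d$.
\item We leave open whether the factor $\log p$ can be closed, and whether the extra hypothesis is needed for small odd primes such as $3$. Also, for $k+K>n+d$ we do not claim that $\Lambda_d$ is attained. In that range, Lemma~\ref{lem:example} shows that the exponent has the right order when $\Delta\le M/2$.
\end{enumerate}
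\end{remark}

\paragraph{Applications.} Section~\ref{sec:apps} contains two applications.
\begin{enumerate}
\item \textbf{Distinguishing two slices.} Fix $p$, assume $\Delta\le M/2$, and let $q$ be the largest power of $p$ dividing $\Delta$. For every $R>1$, the least degree that achieves $\psi_K/\psi_k\ge R$ is $\Theta(\min\{q,\lceil (M/\Delta)\ln R\rceil\})$.
\item \textbf{The coin problem.} Raising the bias of independent input bits from $\alpha$ to $\beta\le1-\alpha$ multiplies the probability that $P\neq0$ by at most $(\beta/\alpha)^{\deg(P)}$. This sharpens the degree lower bound of~\cite[Section 4.1]{Sri}.
\end{enumerate}

\paragraph{Proof Outline.} Heged\H{u}s and R\'onyai~\cite{HR} showed that a function on a slice has a normal form in terms of \emph{ballot monomials}. The normal forms of one polynomial on slices $a$ and $b$ differ only in terms whose degree is at least $q$ below that of the polynomial. Over $\F_2$, this is essentially the certificate degree bound of~\cite[Theorem 10]{BDL}. That paper also has the idea of playing this drop of $q$ against the increase of $d$ caused by multiplying by $P$. In Section~\ref{sec:special} we apply their idea to the space of functions on the non-zeros of $P$, and obtain the case $(p-1)d<q$ and item 2 of Theorem~\ref{thm:main}.

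For larger $d$, Theorem~\ref{thm:counter} shows that the argument must depend on how far $a$ is from $n/2$. We define normal forms for all integers $k$, even when there is no slice of weight $k$. We then interpolate $p$ of them to get an operator $A$, depending polynomially on a parameter $t$, that acts as multiplication by $P$ on slice $a$ at $t=0$ and on slice $b$ at $t=1$. The identity $P^p=P$ and the inequality $pd<pq$ force $A^p-A$ to lower degrees. As a result, the semisimple part of $A$ still raises degrees by at most $d$. The dimension of its image on polynomials of degree at most $a$ lies between $N_a(P)$ and $N_b(P)$.

\section{Preliminaries}

We identify polynomials with the functions they compute on $\{0,1\}^n$, so all products are reduced using $x_i^2=x_i$. For $T\subseteq[n]$, let $x^T=\prod_{i\in T}x_i$ and $|x_T|=\sum_{i\in T}x_i$, and let $|x|=|x_{[n]}|$. Note that $\binom{|x_T|}{j}=\sum_{I\subseteq T,\,|I|=j}x^I$. For a commutative ring $R$, let $\PP_j(R)$ be the module of multilinear polynomials over $R$ of degree at most $j$, which is zero if $j<0$. We put $h=\lfloor n/2\rfloor$.

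\subsection{Ballot monomials and normal forms}

A set $\{s_1<\cdots<s_j\}\subseteq[n]$ is \emph{ballot} if $s_i\ge2i$ for all $i$. By the reflection principle, for $0\le j\le h$ there are exactly $\binom nj$ ballot sets of size at most $j$ (see~\cite{HR} or~\cite[Lemma 3]{BDL}). Let $W_j(R)\subseteq\PP_j(R)$ be the span of the corresponding monomials.

The relations used in the next proof are those of Heged\H{u}s and R\'onyai~\cite{HR}. We give the proof because we need to track the dependence on $k$, and to allow $k>n$.

\begin{lemma}\label{lem:nf}
There are $\Z$-linear maps $\rho_k:\PP_h(\Z)\to W_h(\Z)$, one for each $k\in\Z$, with the following properties.
\begin{enumerate}
\item[(a)] The coefficient of $x^{T'}$ in $\rho_k(x^T)$ is an integer-valued polynomial in $k$ of degree at most $|T|-|T'|$. It is zero if $|T'|>|T|$.
\item[(b)] If $0\le k\le n$, then $\rho_k(f)$ and $f$ agree on $\{0,1\}^n_k$.
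\item[(c)] If $f\in\PP_i(\Z)$, $g\in\PP_j(\Z)$ and $i+j\le h$, then $\rho_k(g\cdot\rho_k(f))=\rho_k(gf)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa$ be an indeterminate. We show that for $|T|\le h$,
\begin{equation}\label{eq:straighten}
x^T=\sum_{T'\text{ ballot}}c_{T,T'}(\kappa)\,x^{T'}+(|x|-\kappa)\,G_T,
\end{equation}
where $c_{T,T'}$ is an integer-valued polynomial of degree at most $|T|-|T'|$ and $G_T\in\PP_{|T|-1}(\Q[\kappa])$. We use induction on $|T|$ and, among sets of equal size, downward induction on the sum of the elements.

There is nothing to prove if $T=\{s_1<s_2<\cdots\}$ is ballot. Otherwise $s_r\le2r-1$ for some $r$. Let $J=\{s_1,\ldots,s_r\}$ and $H=J\cup\{2r,\ldots,n\}$. Then $J$ consists of the $r$ smallest elements of $H$, and the complement $\bar H$ has size $r-1$. Consider
\[
F=\binom{|x_H|+r-1-\kappa}{r}=\binom{(|x|-\kappa)+(r-1-|x_{\bar H}|)}{r}.
\]
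The polynomial $\binom{u+v}r-\binom vr$ is $u$ times a polynomial of degree $r-1$, and $\binom{r-1-|x_{\bar H}|}{r}$ is zero on the cube. Hence $F\in(|x|-\kappa)\PP_{r-1}(\Q[\kappa])$. On the other hand, Vandermonde's identity gives
\[
x^{T\setminus J}F=\sum_{I\subseteq H,\ |I|\le r}\binom{r-1-\kappa}{r-|I|}\,x^{(T\setminus J)\cup I}.
\]
The term $I=J$ is $x^T$. In every other term, the set $T''=(T\setminus J)\cup I$ is either smaller than $T$, or has the same size and a larger sum. The coefficient of that term is integer-valued and has degree $r-|I|\le|T|-|T''|$. Solving for $x^T$ and applying the induction hypothesis proves (\ref{eq:straighten}).

Define $\rho_k(x^T)=\sum_{T'}c_{T,T'}(k)x^{T'}$. Then (a) and (b) hold. By (\ref{eq:straighten}),
\[
\PP_h(\Q)=W_h(\Q)+(|x|-k)\PP_{h-1}(\Q).
\]
The sum is direct, since $\dim\PP_h(\Q)=\binom nh+\dim\PP_{h-1}(\Q)$. Thus $\rho_k$ is the restriction of the projection onto the first summand. In (c), the polynomial $g\cdot(f-\rho_k(f))$ lies in the second summand by (\ref{eq:straighten}), so $\rho_k$ sends it to zero.
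\end{proof}

From now on we reduce the maps $\rho_k$ modulo $p$, and write $\PP_j=\PP_j(\F_p)$ and $W_j=W_j(\F_p)$. The reduced maps do not increase degrees, and they satisfy (b) and (c).

\begin{corollary}[\cite{HR}]\label{cor:basis}
If $j\le\min\{k,n-k\}$, restriction is an injective map from $W_j$ to the $\F_p$-valued functions on $\{0,1\}^n_k$. It is bijective if $j=\min\{k,n-k\}$.
\end{corollary}

\begin{proof}
It suffices to treat $j=\min\{k,n-k\}$. On the slice, the indicator of a point is a product of $k$ variables, and also a product of $n-k$ negated variables. So $\PP_j$ maps onto the functions on the slice, and by Lemma~\ref{lem:nf} so does $W_j$. The dimensions agree.
\end{proof}

\subsection{Lucas's theorem and interpolation between slices}

Lucas's theorem states that $\binom ue\equiv\prod_l\binom{u_l}{e_l}\pmod p$ for non-negative integers $u,e$ with base-$p$ digits $u_l,e_l$. It lets us place $\rho_a$ and $\rho_b$ on a polynomial curve all of whose $\F_p$-points are normal forms.

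\begin{lemma}\label{lem:curve}
Let $a<b$ with $q\mid b-a$. There are linear maps $L_0,L_1,\ldots:\PP_h\to W_h$ and integers $k_\tau$ for $\tau\in\F_p$, with $k_0=a$ and $k_1=b$, such that
\[
L_i(\PP_j)\subseteq W_{j-iq}\quad(j\le h),\qquad\text{and}\qquad \sum_{i\ge0}\tau^iL_i=\rho_{k_\tau}\quad(\tau\in\F_p).
\]
In particular, $\rho_b-\rho_a$ maps $\PP_j$ into $W_{j-q}$.
\end{lemma}

\begin{proof}
An integer-valued polynomial in $u$ of degree at most $e_*$ is an integer combination of the $\binom ue$ with $e\le e_*$. So by Lemma~\ref{lem:nf}(a), we can write $\rho_{a+u}=\sum_{e\ge0}\binom ueR_e$, where $R_e$ does not depend on $u$ and $R_e(\PP_j)\subseteq W_{j-e}$.

Let $\delta_l$ be the base-$p$ digits of $b-a$, and put $k_\tau=a+\sum_l(\tau\delta_l\bmod p)\,p^l$. By Lucas's theorem,
\[
\binom{k_\tau-a}{e}\equiv\beta_e(\tau),\qquad\text{where }\ \beta_e(t)=\prod_l\binom{\delta_lt}{e_l}\in\F_p[t].
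\]
Here each factor is a polynomial over $\F_p$ because $e_l<p$. If $p^l<q$, then $\delta_l=0$ and the factor is constant. Hence $\deg(\beta_e)\le\sum_{l:\,p^l\ge q}e_l\le e/q$. Let $L_i$ be the coefficient of $t^i$ in $\sum_e\beta_e(t)R_e$. It involves only maps $R_e$ with $e\ge iq$, as required.
\end{proof}

\section{The Main Theorem}

It is enough to prove Theorem~\ref{thm:main} over $\F_p$. Indeed, the coefficients of $P$ span a finite-dimensional $\F_p$-subspace of $\F$. Apply a uniformly random $\F_p$-linear functional $\bm\varphi$ on this subspace to each coefficient. The resulting polynomial $\bm P$ has degree at most $d$, and $\bm P(x)=\bm\varphi(P(x))$ on the cube. Therefore $\mathbf E[N_k(\bm P)]=(1-1/p)N_k(P)$ for every $k$, and the inequalities for $\bm P$ average to those for $P$.

In Sections~\ref{sec:special} and~\ref{sec:general}, we thus take $\F=\F_p$ and assume the hypotheses of Theorem~\ref{thm:main}. Since $d<q\le b-a$ and $n\ge a+b+d$, we have
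\begin{equation}\label{eq:room}
a+d\le\min\{b,n-b\}\le h .
\end{equation}

\subsection{A special case}\label{sec:special}

We first prove item 1 in the case $(p-1)d<q$. The same argument gives item 2.

Let $S$ be the set of non-zeros of $P$ in $\{0,1\}^n_a$, and let $s=|S|=N_a(P)$. Go through the ballot monomials of degree at most $a$ in order of increasing degree. Keep a monomial if its restriction to $S$ is independent of the restrictions of those already kept. Let $X\subseteq W_a$ be the span of the kept monomials. By Corollary~\ref{cor:basis}, restriction is an isomorphism from $X$ to $\F_p^S$. Moreover,
\begin{equation}\label{eq:greedy}
\text{every polynomial in $\PP_j$ agrees on $S$ with an element of $X\cap\PP_j$.}
\end{equation}
This is clear for $j\ge a$. For $j<a$, it follows by applying $\rho_a$ and using the greedy choice.

Define $\mu:X\to X$ by letting $\mu f$ be the element that agrees with $Pf$ on $S$. The map $\mu$ is diagonalizable with eigenvalues in $\F_p^*$, so $\mu^{p-1}$ is the identity. Let
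\[
X_0=\{f\in X: Pf\text{ vanishes on }\{0,1\}^n_b\}.
\]
This is the kernel of restriction to the non-zeros of $P$ of weight $b$. Hence
\begin{equation}\label{eq:kernel}
N_b(P)\ge s-\dim X_0 .
\end{equation}

\begin{claim}\label{clm:drop}
Let $f\in X$ be non-zero. Then $\deg(\mu f)\le\deg(f)+d$. If $f\in X_0$, then $\deg(\mu f)\le\deg(f)+d-q$.
\end{claim}

\begin{proof}
The first bound follows from (\ref{eq:greedy}). If $f\in X_0$, then $\rho_b(Pf)$ is an element of $W_{a+d}$ that vanishes on $\{0,1\}^n_b$. By (\ref{eq:room}) and Corollary~\ref{cor:basis}, it is zero. So $\rho_a(Pf)=(\rho_a-\rho_b)(Pf)$, which has degree at most $\deg(f)+d-q$ by Lemma~\ref{lem:curve}. It agrees with $Pf$ on $S$, and (\ref{eq:greedy}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) when $(p-1)d<q$]
A non-zero $f\in X_0$ would satisfy
\[
\deg(f)=\deg(\mu^{p-1}f)\le\deg(f)+(p-1)d-q<\deg(f).
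\]
So $X_0=0$, and (\ref{eq:kernel}) gives $N_b(P)\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We may assume $s>0$. Some eigenspace of $\mu$ has dimension at least $s/(p-1)$. The map $\mu$ preserves degrees on this eigenspace, so by Claim~\ref{clm:drop} the eigenspace meets $X_0$ trivially. By (\ref{eq:kernel}), $N_b(P)\ge s/(p-1)$.

For the other bound, choose a basis $g_1,\ldots,g_s$ of $X$ that contains a basis of $X_0$ and a basis of each $X\cap\PP_j$. This is possible because the latter spaces form a chain. Any basis of $X$ has at most $\dim(X\cap\PP_j)$ members of degree at most $j$, and ours has exactly that many for every $j$. So our basis has the least possible sum of degrees. As $\mu g_1,\ldots,\mu g_s$ is also a basis, Claim~\ref{clm:drop} gives
\[
0\le\sum_{i=1}^s\big(\deg(\mu g_i)-\deg(g_i)\big)\le ds-q\dim X_0 .
\]
By (\ref{eq:kernel}), $N_b(P)\ge(1-d/q)s$.
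\end{proof}

\subsection{The General Case}\label{sec:general}

We now prove item 1 for every $d<q$, assuming $n\ge2(a+pd)$. Equivalently, $a+pd\le h$.

Let $t$ be an indeterminate and $\KK=\F_p(t)$. With the maps of Lemma~\ref{lem:curve}, define a $\KK$-linear map
\[
A:W_{h-d}(\KK)\to W_h(\KK),\qquad Af=\sum_{i\ge0}t^iL_i(Pf).
\]
It raises the degree in $x$ by at most $d$. Call $f\in W_h(\KK)$ \emph{integral} if its coefficients lie in $\F_p[t]$, and in that case let $f_\tau\in W_h$ be its value at $t=\tau\in\F_p$. If $f\in W_{h-d}(\KK)$ is integral, then so is $Af$, and
\begin{equation}\label{eq:special}
(Af)_\tau=\rho_{k_\tau}(Pf_\tau).
\end{equation}
In particular, by Lemma~\ref{lem:nf}(b),
\begin{equation}\label{eq:ends}
(Af)_0=Pf_0\ \text{ on }\{0,1\}^n_a,\qquad (Af)_1=Pf_1\ \text{ on }\{0,1\}^n_b .
\end{equation}
Since $a+pd\le h$, the iterates $A,A^2,\ldots,A^p$ are defined on $W_a(\KK)$.

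\begin{claim}\label{clm:nil}
For $0\le j\le a$, the map $A^p-A$ sends $W_j(\KK)$ into $W_{j-1}(\KK)$.
\end{claim}

\begin{proof}
By linearity, it suffices to consider $f\in W_j$, with coefficients in $\F_p$. Fix $\tau\in\F_p$. As $j+pd\le h$, repeated use of (\ref{eq:special}) and Lemma~\ref{lem:nf}(c) gives
\[
(A^pf)_\tau=\rho_{k_\tau}(P^pf)=\rho_{k_\tau}(Pf)=(Af)_\tau ,
\]
where we used that $P^p=P$ on the cube. So the coefficient of each monomial $x^T$ in $A^pf-Af$ is a polynomial in $t$ with $p$ distinct roots.

Since $L_i$ lowers degrees by at least $iq$, every term $t^ix^T$ that occurs in $A^pf-Af$ satisfies $|T|+iq\le j+pd$. If $|T|\ge j$, this forces $i\le pd/q<p$. The coefficient of such an $x^T$ therefore has degree less than $p$ in $t$, and must be zero.
\end{proof}

Let
\[
U=\sum_{i=0}^{p-1}A^iW_a(\KK)\subseteq W_{h-d}(\KK).
\]
By Claim~\ref{clm:nil}, $A^pW_a(\KK)\subseteq AW_a(\KK)+W_a(\KK)$. Hence $A$ maps $U$ into itself, and from now on we regard $A$ as an endomorphism of $U$. The endomorphism $E=A^p-A$ commutes with $A$, and $E^{a+1}$ vanishes on $W_a(\KK)$. So $E^{a+1}=0$ on all of $U$.

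Choose $e$ with $p^e>a$, and let $B=A^{p^e}$. Since the characteristic is $p$, we have $E^{p^i}=A^{p^{i+1}}-A^{p^i}$ for all $i$. Therefore
\begin{equation}\label{eq:B}
B^p-B=E^{p^e}=0\qquad\text{and}\qquad B=A+\sum_{i=0}^{e-1}E^{p^i}.
\end{equation}
Put $Y=BW_a(\KK)$. The first identity in (\ref{eq:B}) shows that $B^{p-1}y=y$ for all $y\in Y$. The second, together with Claim~\ref{clm:nil}, shows that $Y\subseteq W_{a+d}(\KK)$. The next two claims complete the proof of Theorem~\ref{thm:main}.

\begin{claim}
$\dim_{\KK}Y\ge N_a(P)$.
\end{claim}

\begin{proof}
In the monomial bases, the map $B:W_a(\KK)\to W_{a+d}(\KK)$ has entries in $\F_p[t]$. Its rank is at least its rank at $t=0$. For $f\in W_a$, (\ref{eq:ends}) shows that $(Bf)_0$ agrees with $P^{p^e}f=Pf$ on $\{0,1\}^n_a$. By Corollary~\ref{cor:basis}, $f$ can be any function on this slice. So the rank at $t=0$ is at least $N_a(P)$.
\end{proof}

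\begin{claim}
$\dim_{\KK}Y\le N_b(P)$.
\end{claim}

\begin{proof}
The integral elements of $Y$ form a free $\F_p[t]$-module of rank $r=\dim_\KK Y$. Let $y^{(1)},\ldots,y^{(r)}$ be a basis of this module. Their values at $t=1$ are linearly independent over $\F_p$. Indeed, if $\sum_ic_iy^{(i)}_1=0$ with $c_i\in\F_p$, then $(t-1)^{-1}\sum_ic_iy^{(i)}$ is an integral element of $Y$, which forces every $c_i$ to be zero.

These values lie in $W_{a+d}$. By (\ref{eq:room}) and Corollary~\ref{cor:basis}, they remain independent as functions on $\{0,1\}^n_b$. Finally, $y^{(i)}=A^{(p-1)p^e}y^{(i)}$, so (\ref{eq:ends}) gives
\[
y^{(i)}_1=P^{(p-1)p^e}\,y^{(i)}_1\quad\text{on }\{0,1\}^n_b .
\]
We have found $r$ independent functions on $\{0,1\}^n_b$ that vanish wherever $P$ does. Hence $r\le N_b(P)$.
\end{proof}

\subsection{From counts to densities}

We pass to densities by a random restriction, as in~\cite[Section 3.2]{Sri}. Our inequalities are linear, so nothing is lost in this step. We use the notation of (\ref{eq:lambda}).

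\begin{lemma}\label{lem:restrict}
Let $0\le D\le k<K\le n$, $m=m_D$ and $C>0$. Assume that $N_m(Q)\le C\cdot N_{m+\Delta}(Q)$ for every polynomial $Q$ over $\F$ of degree at most $d$ in $n'=2m+\Delta+D$ variables. Then $\psi_K(P)\le C\Lambda_D\cdot\psi_k(P)$ for every $P\in\F[x_1,\ldots,x_n]$ of degree at most $d$.
\end{lemma}

\begin{proof}
Permute the variables of $P$ uniformly at random. Set the first $k-D-m$ of them to $1$ and the next $n-K-m$ to $0$, and negate the remaining $n'$. Call the result $\bm Q$. An input to $\bm Q$ of weight $m$ corresponds to a uniformly random input to $P$ of weight $K$. Likewise, weight $m+\Delta$ corresponds to weight $k$. Taking expectations in the hypothesis gives
\[
\binom{n'}{m}\psi_K(P)\le C\binom{n'}{m+\Delta}\psi_k(P).
\]
It remains to note that $\binom{n'}{m+\Delta}/\binom{n'}m=\frac{m!\,(m+\Delta+D)!}{(m+\Delta)!\,(m+D)!}=\Lambda_D$.
\end{proof}

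\begin{proof}[Proof of Theorem~\ref{thm:density}]
We combine Lemma~\ref{lem:restrict} with Theorem~\ref{thm:main} for $a=m$, $b=m+\Delta$ and $n'=a+b+D$ variables. The condition $n'\ge a+b+d$ becomes $D\ge d$, and the condition $n'\ge2(a+pd)$ becomes $\Delta+D\ge2pd$. Taking $D=d$ gives items 1 and 2. If $k+K\le n+d$, then $m_d=k-d$ and $\Lambda_d=\binom Kd/\binom kd$. The monomial attains this ratio, since $\psi_j(x_1\cdots x_d)=\binom jd/\binom nd$.

For item 3, suppose first that $2pd\le M/2$, and take $D=2pd$. Then $m_D\ge M/2$, so we get the factor $\Lambda_D\le e^{4pd\Delta/M}$. Otherwise $M<4pd$. In this case $d\ge1$, so $p\le q\le\Delta$ and $\ln\gamma\le\Delta\le4pd\Delta/M$. Also $d<\Delta\le M/2$, so $m_d\ge M/2$ and $\Lambda_d\le e^{2d\Delta/M}$. Now item 2 gives the result, because $4p+2\le5p$.
\end{proof}

\begin{corollary}\label{cor:sri}
Under the hypotheses of Lemma~\ref{lem:sri}, we have $\deg(P)>0.998q$. If $p\le870e^{0.97\lambda}$, then $\deg(P)\ge q$.
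\end{corollary}

\begin{proof}
We may assume that $K=k+q$ and $d=\deg(P)<q$. Then $m_d\ge0.99M$, so $\Lambda_d\le e^{1.02\lambda}$. The hypothesis on $\psi_k(P)$ gives $\psi_k(P)\le(e^{-100\lambda})^{0.02}\cdot1000^{-0.98}\le e^{-2\lambda}/870$. By Theorem~\ref{thm:density}(2),
\[
\min\{p-1,\ q/(q-d)\}\ge870\,e^{0.97\lambda}.
\]
Both statements follow.
\end{proof}

\subsection{Tightness of the Main Theorem}

The two basic hypotheses of Theorem~\ref{thm:main} cannot be weakened at all. If $q$ is the largest power of $p$ dividing $b-a$, then by Lucas's theorem the degree-$q$ polynomial $\binom{|x|}q-\binom bq$ vanishes on slice $b$ and nowhere on slice $a$. If $a+d\le n<a+b+d$, then $P=\prod_{i\le d}(1-x_i)$ has $N_a(P)=\binom{n-d}a>\binom{n-d}b=N_b(P)$.

Next, the order $d\Delta/M$ of the exponent in Theorem~\ref{thm:density}(3) is correct wherever the slices lie.

\begin{lemma}\label{lem:example}
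For $1\le d\le k<K\le n$, there is a $P\in\F_p[x_1,\ldots,x_n]$ of degree at most $d$ with $\psi_K(P)>0$ and $\psi_K(P)\ge\big(1+\frac{\Delta}{8M}\big)^d\psi_k(P)$.
\end{lemma}

\begin{proof}
If $M=k$, take $x_1\cdots x_d$. Suppose that $M=n-k$. Let $\bm I$ contain each element of $[n]$ independently with probability $\theta=1/(4M)$, and let $\bm L=1-\sum_{i\in\bm I}(1-x_i)$. At a point with $w$ zeros, $\bm L$ is non-zero with probability $\phi(w)=\Pr[\bm Z_w\not\equiv1\pmod p]$, where $\bm Z_w$ is binomial with parameters $w$ and $\theta$. For $w\le M$ we have $\Pr[\bm Z_w=0]\ge3/4$, and so
\[
\phi(w)-\phi(w+1)=\theta\big(\Pr[\bm Z_w\equiv0]-\Pr[\bm Z_w\equiv1]\big)\ge\theta/2 .
\]
Hence $\phi(M-\Delta)\ge\phi(M)+\frac\Delta{8M}\ge(1+\frac\Delta{8M})\phi(M)$. The product $\bm P$ of $d$ independent copies of $\bm L$ has $\mathbf E[\psi_K(\bm P)]=\phi(M-\Delta)^d>0$ and $\mathbf E[\psi_k(\bm P)]=\phi(M)^d$. So some value of $\bm P$ is as required.
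\end{proof}

We turn to Theorem~\ref{thm:counter}. Split the variables into about $p^2$ blocks and count the blocks of odd weight. The count has the same parity as $|x|$. Its standard deviation is only about $p/2$, so its residue modulo $p$ retains some information about this parity. Sums of symmetric polynomials on blocks were used earlier by Green, Kreymer and Viola~\cite{GKV} to obtain correlation with parity.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Since $\Delta\ge p$ and $\Delta>d$, the hypothesis implies that both $d/\ln p$ and $p/\ln p$ are at least $1/c$. By taking $c$ small, we may assume that both are large. Set
\[
\ell=\Big\lfloor\frac{d^2}{10\ln p}\Big\rfloor,\qquad r=p^2-1,\qquad n=r\ell\ge\frac{p^2d^2}{20\ln p}.
\]
Note that $r/2$ is even, and that
\begin{equation}\label{eq:small}
\Delta,\,D\le cpd/\ln p\le5c\sqrt{n/\ln p}.
\end{equation}

\emph{The polynomial.} At most $d+1$ integers $w$ satisfy $|w-\ell/2|\le d/2$, and they are consecutive. By Newton interpolation (as in~\cite{AW}), there is an integer-valued polynomial $g$ of degree at most $d$ with $g(w)=(w\bmod2)\in\{0,1\}$ at each of them. It is an integer combination of the $\binom wi$ with $i\le d$, so $g(|y|)$ is a multilinear polynomial in $y$ with integer coefficients. Split $x$ into blocks $x^{(1)},\ldots,x^{(r)}$ of length $\ell$, and define
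\[
P(x)=\sum_{i=1}^rg(|x^{(i)}|)-\frac r2\ \in\F_p[x_1,\ldots,x_n].
\]

\emph{Its zeros prefer even weights.} Let $\bm x$ be uniform in $\{0,1\}^n$, and let $\bm Z$ be the number of blocks of odd weight. Then $\bm Z$ is binomial with parameters $r$ and $1/2$, and $\bm Z\equiv|\bm x|\pmod2$. By Hoeffding's inequality, $P(\bm x)\equiv\bm Z-r/2\pmod p$ except with probability at most $2re^{-d^2/(2\ell)}\le2p^{-3}$.

Let $\theta=\Pr[\bm Z=r/2]\ge1/\sqrt{2r}\ge1/(2p)$. For $0\le s\le r/2$,
\[
\Pr[\bm Z=r/2+s]=\Pr[\bm Z=r/2-s]=\theta\prod_{i=1}^s\Big(1-\frac{s}{r/2+i}\Big)\le\theta e^{-s^2/r}.
\]
The integer $r/2+jp$ is odd exactly when $j$ is odd, and $2\sum_{j=1,3,5,\ldots}e^{-j^2}<3/4$. Therefore
\begin{equation}\label{eq:parity}
\Pr[P(\bm x)=0,\ |\bm x|\text{ even}]\ge\theta-2p^{-3},\qquad
\Pr[P(\bm x)=0,\ |\bm x|\text{ odd}]\le\tfrac34\theta+2p^{-3}.
\end{equation}

\emph{Choosing the slices.} Let $\pi_k=2^{-n}\binom nk$ and $z_k=1-\psi_k(P)$. Let $I$ be the set of even $k$ with $|k-n/2|\le\sqrt{n\ln p}$. By Hoeffding's inequality, the even weights outside $I$ have total probability at most $2p^{-2}$. For $k\in I$, (\ref{eq:small}) gives
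\[
\frac{\pi_k}{\pi_{k+\Delta}}=\prod_{j=k}^{k+\Delta-1}\frac{j+1}{n-j}\le\exp\Big(O\big(\Delta\sqrt{(\ln p)/n}\big)\Big)=e^{O(c)}\le1.1 .
\]
Since $k+\Delta$ is odd for $k\in I$, we deduce from (\ref{eq:parity}) that, for large $p$,
\[
\sum_{k\in I}\pi_k(z_k-z_{k+\Delta})\ge(\theta-2p^{-3}-2p^{-2})-1.1\big(\tfrac34\theta+2p^{-3}\big)\ge\frac1{20p}.
\]
So there is a $k\in I$ such that, with $K=k+\Delta$,
\begin{equation}\label{eq:jump}
\psi_K(P)\ge\psi_k(P)+\frac1{20p}>e^{1/(40p)}\,\psi_k(P).
\end{equation}

On the other hand, $m_D\ge n/3$ for this $k$ by (\ref{eq:small}). Thus $\Lambda_D\le e^{3D\Delta/n}\le e^{60c/p}\le e^{1/(40p)}$ if $c\le1/2400$. The conclusion of Lemma~\ref{lem:restrict} therefore fails for $C=1$, and so does its hypothesis. This gives the required $Q$, with $a=m_D$.
\end{proof}

For $\Delta=q$ and $d=q-1$, the example has $M=\Theta(p^2d^2/\log p)$, so the exponent in (\ref{eq:jump}) is $\Omega\big(\frac{p}{\log p}\cdot\frac{d\Delta}{M}\big)$. Hence the factor $p$ in Theorem~\ref{thm:density}(3) is also optimal up to $O(\log p)$.

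\section{Applications}\label{sec:apps}

\subsection{Tight Degree Bounds for Distinguishing Two Slices}

\begin{theorem}
Let $k<K\le n$ with $\Delta\le M/2$, and let $q$ be the largest power of $p$ dividing $\Delta$. For every $R>1$, the least degree of a polynomial $P$ over $\F$ with $\psi_K(P)>0$ and $\psi_K(P)\ge R\cdot\psi_k(P)$ is
\[
\Theta\Big(\min\Big\{q,\ \Big\lceil\frac M\Delta\ln R\Big\rceil\Big\}\Big),
\]
where the implied constants depend only on $p$.
\end{theorem}

\begin{proof}
Such a $P$ is not constant. If its degree $d$ is less than $q$, then Theorem~\ref{thm:density}(3) gives $d\ge M\ln R/(5p\Delta)$. This proves the lower bound.

For the upper bound, let $d=\lceil16(M/\Delta)\ln R\rceil$. If $d<q$, use Lemma~\ref{lem:example} and the inequality $1+u\ge e^{u/2}$ for $u\in[0,1]$. Otherwise, use $\binom{|x|}q-\binom kq$.
\end{proof}

\subsection{An Exact Inequality for the Coin Problem}

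Let $\nu_\alpha(P)$ be the probability that $P$ is non-zero when its inputs are independent bits, each equal to $1$ with probability $\alpha$.

\begin{theorem}\label{thm:coin}
Let $P$ be a polynomial over $\F$ of degree at most $d$, in any number of variables. If $0<\alpha<\beta\le1-\alpha$, then
\[
\nu_\beta(P)\le(\beta/\alpha)^d\cdot\nu_\alpha(P),
\]
with equality for $P=x_1\cdots x_d$.
\end{theorem}

\begin{proof}
We use the sampling reduction of~\cite[Section 4.1]{Sri}. Fix a power $q$ of $p$ with $q>(p-1)d$. For large $n$, let $k=q\lfloor\alpha n/q\rfloor$ and $K=q\lfloor\beta n/q\rfloor$, so that $d\le k<K$ and $k+K\le n$. Replace each variable of $P$ by an independent, uniformly random one of $y_1,\ldots,y_n$. The resulting polynomial $\bm Q$ satisfies $\mathbf E[\psi_j(\bm Q)]=\nu_{j/n}(P)$ for every $j$. Averaging Theorem~\ref{thm:density}(1) over $\bm Q$ gives
\[
\nu_{K/n}(P)\le\frac{\binom Kd}{\binom kd}\cdot\nu_{k/n}(P).
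\]
Now let $n\to\infty$.
\end{proof}

A polynomial that solves the $\delta$-coin problem with error $\varepsilon$ has $\nu_{1/2-\delta}(P)\le\varepsilon$ and $\nu_{1/2}(P)\ge1-\varepsilon$. By Theorem~\ref{thm:coin}, for all $\delta,\varepsilon\in(0,1/2)$ and in every positive characteristic, it satisfies
\[
\deg(P)\ge\frac{\ln\big((1-\varepsilon)/\varepsilon\big)}{\ln\big(1/(1-2\delta)\big)}.
\]
This is an explicit form of the bound $\Omega(\frac1\delta\log\frac1\varepsilon)$ proved in~\cite{Sri} for fixed $p$.

\end{document}
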